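\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Restored Critical Behavior in O(n) Systems at Finite n}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinitesimal Coulomb frustration $Q$ lowers the ordering temperature of the three-dimensional spherical ferromagnet by a finite amount, and the same has been argued for $O(n)$ spins with $n>2$. We find that the limits $n\to\infty$ and $Q\to0$ do not commute. At fixed $n$ the ordering temperature is continuous at $Q=0$. At large $n$ the drop is spread over $Q\sim n^{-4}$. We obtain the free energy throughout this crossover, bound the omitted graphs to all orders, and derive explicit bounds on the ordering temperature.
\end{abstract}
\maketitle

Magnetic films, copolymer melts and doped Mott insulators form modulated phases because a weak long-range force forbids the uniform order preferred at short distances \cite{seul}. The simplest model of this competition is a ferromagnet with a Coulomb repulsion of strength $Q$. Its spherical version has an ``avoided critical point'': in three dimensions, $T_c(Q\to0)$ lies strictly below $T_0\equiv T_c(0)$ \cite{chayes}. Nussinov, Rudnick, Kivelson and Chayes \cite{nrkc} extended this conclusion to every $n>2$, using harmonic spin waves and a $1/n$ expansion through order $n^{-2}$. They cautioned that the expansion is not uniform in $Q$ and might fail at $Q\sim1/n$. Avoided criticality has since been widely applied, notably to supercooled liquids \cite{review}. For Ising spins, on the other hand, simulations find a first-order line ending at $T_0$ \cite{viot}, as in Brazovskii's Hartree theory \cite{braz}.

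This letter treats the region that was left open, $Q\to0$ at finite $n$, in three dimensions. At fixed $n\ge3$ we find
\begin{equation}
\lim_{Q\to0}T_c(Q)=T_0 . \label{main1}
\end{equation}
At every $T<T_0$ there is a spiral whose Bragg weight falls short of the squared ferromagnetic moment only by a term of order $Q^{1/6}$. We then let $n\to\infty$ and $Q\to0$ with $g=nQ^{1/4}$ fixed, and obtain
\begin{equation}
\frac{g}{82}\;\le\;\frac1{T_c}-\frac1{T_0}\;\le\;\frac{g}{32}. \label{main2}
\end{equation}
The upper bound holds for all $g$ and any lattice anisotropy. The lower bound holds for small $g$, and for all $g$ if the anisotropy vanishes.

The resulting picture is as follows. On cooling through $T_0$, spectral weight collects on a thin shell of wave vectors. The spherical model keeps it spread over the shell. The local length constraint supplies an entropy, smaller by a factor $1/n$, that favors moving it to a single pair of points. Collecting the weight becomes cheaper as $Q\to0$, so this entropy eventually wins at any finite $n$. Only for $g\gg1$ is the critical point avoided.

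The derivation is field-theoretic. It assumes the standard sigma-model description of an ordered ferromagnet and the asymptotic validity of expansions in a small parameter; it is not a construction of Gibbs states. Within this framework the graph bounds and the variational statements below are proved in full. For fixed $n\ge4$ we compare the spiral only with other multi-spiral states.

Two ingredients are known. Bergman {\it et al.}\ \cite{bergman} showed by a self-consistent approximation that a surface of soft modes acquires a $T^{2/3}$ gap in diamond-lattice antiferromagnets (see also \cite{hsieh}). Equation (\ref{2pi}) is the self-consistent screening approximation, which has been applied to stripe formers and helimagnets \cite{scsa}. What we add is that both become asymptotically exact at weak frustration, the limiting functional (\ref{Phi}), and the consequences (\ref{main1}) and (\ref{main2}).

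\medskip\noindent{\bf The Weakly Frustrated Ferromagnet:}
The spins lie on the cubic lattice and obey ${\bf S}^2=n$. With $\int_k=\int d^3k/(2\pi)^3$, the energy is $\frac12\int_kJ(k)|{\bf S}(k)|^2$, where
\begin{equation}
J(k)=Q/k^2+k^2+\lambda\sum_ak_a^4+\ldots
\end{equation}
For nearest-neighbor exchange, $\lambda=-1/12$.

Above $T_0$ the long-wavelength modes of the ferromagnet are Gaussian and massive. Adding $Q/k^2$ to their inverse susceptibility keeps it positive, so there is no order as $Q\to0$.

Below $T_0$ the slow part of the spin is $\sqrt n\,m\,{\bf u}$, with ${\bf u}^2=1$. Short wavelengths enter only through the moment $m(T)$, the stiffness $n\rho(T)$, and terms with more derivatives \cite{hl}. The effective kernel is $n(\rho k^2+m^2Q/k^2)$, which is smallest at $k_0=(m^2Q/\rho)^{1/4}$. Measuring momenta in units of $k_0$ and dropping a constant gives
\begin{gather}
\frac HT=\frac1{2\tau}\int_k\big[E(k)+\epsilon\,a(\hat k)\big]\,|{\bf u}(k)|^2, \label{action}\\
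E(k)=\Big(k-\frac1k\Big)^2,\qquad \tau=\frac{Tk_0}{n\rho},\qquad \epsilon=k_0^2 .\nonumber
\end{gather}
The four-derivative terms are smaller by the factor $\epsilon$. We have kept only their cubic anisotropy $a(\hat k)\ge0$, which is $\lambda\sum_a\hat k_a^4$ minus its minimum, renormalized at finite $n$. Momenta are cut off at a large fixed $\Lambda$.

The essential point is that $\tau\propto Q^{1/4}$. At any $T<T_0$, weak frustration is a low-temperature problem.

We write $p=|k|-1$, so that $E\simeq4p^2$ near the unit sphere. An overbar denotes an average over that sphere. For an even probability measure $\mu$ on the sphere, define
\begin{equation}
h_\mu(q)=\int\frac{d\mu(\hat k)}{E(q-\hat k)} .
\end{equation}
We write $h_0$ when $\mu$ is uniform, and $h_e$ when it is concentrated on $\pm e$.

\medskip\noindent{\bf Spin Waves at Fixed $n$:}
We expand about a single spiral with wave vector $e=\hat z$; this choice is justified in the last section. Put
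\begin{equation}
u_1+iu_2=e^{iz}\chi,\qquad \chi=\sqrt{1-\psi^2}\,e^{i\vartheta},
\end{equation}
where $\psi$ stands for the other $n-2$ components. The measure $d\psi\,d\vartheta$ is flat.

The in-plane part of (\ref{action}) is $(2\tau)^{-1}\int_qE(e+q)|\chi_q|^2$, with $\chi\simeq1+i\vartheta-\psi^2/2$. Let $E_\pm=E(e\pm q)$. Pairing $q$ with $-q$ and integrating over $\vartheta$ leaves
\begin{gather}
\frac HT=\frac1{2\tau}\int_kE(k)|\psi_k|^2+\frac1{8\tau}\int_qU(q)\,|(\psi^2)_q|^2,\label{quartic}\\
U=\frac{2E_+E_-}{E_++E_-}=\frac1{h_e}.\nonumber
\end{gather}
The first term alone gives the divergence found in Ref.~\cite{nrkc}. The second removes it.

Write the propagator of $\psi$ as $G=\tau/[E+r(\hat k)]$. Its radial integral puts a weight $\tau/(4\pi\sqrt r)$ on the sphere. The Hartree term vanishes because $U(0)=0$, and the exchange term gives $r(\hat k)=\int_{k'}U(\hat k-k')G(k')$. Thus, as in Ref.~\cite{bergman}, $r=\tau^{2/3}R$, with
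\begin{equation}
R(\hat k)=\frac1{4\pi}\int\frac{d\Omega'}{4\pi}\,\frac{U(\hat k-\hat k')}{\sqrt{R(\hat k')}} .\label{gap}
\end{equation}

To solve (\ref{gap}), let $\alpha,\alpha'$ be the polar angles of $\hat k,\hat k'$, and $\varphi$ their relative azimuth. Then
\begin{multline}
\tfrac12\big(|e\mp(\hat k-\hat k')|^2-1\big)\\
=(1\mp\cos\alpha)(1\pm\cos\alpha')-\sin\alpha\sin\alpha'\cos\varphi .
\end{multline}
The two values of the first term on the right have product $\sin^2\alpha\sin^2\alpha'$. Since $U$ is bounded and $U\le2\min E_\pm$, it follows that
\begin{equation}
0\le U(\hat k-\hat k')\le{\rm const}\cdot\sin^2\alpha\,\sin^2\alpha' .\label{adler}
\end{equation}
Conversely, as $\alpha\to0$ at generic $\hat k'$, one has $U\simeq8\alpha^2\sin^2\alpha'\cos^2\varphi$.

The right side of (\ref{gap}) therefore preserves the class of functions lying between two positive multiples of $\sin^2\alpha$. On this class it halves the distance $\sup|\ln(R_1/R_2)|$, so it has a unique fixed point there. The whole shell is gapped except at the Goldstone points $\pm e$, where the stiffness is positive.

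It follows that $\langle\psi^2\rangle=C(n-2)\tau^{2/3}$, where $C=\overline{R^{-1/2}}/4\pi$ is a finite pure number. We show below that $\langle\vartheta^2\rangle$ is smaller. The Bragg weight is thus
\begin{equation}
\frac{|\langle{\bf S}\rangle|^2}{n}\simeq m^2\Big[1-C(n-2)\Big(\frac{Tk_0}{n\rho}\Big)^{2/3}\Big].\label{bragg}
\end{equation}

To check the truncation, set $\delta=\tau^{1/3}$. Up to logarithms, $\psi\sim\delta$ and $\vartheta\sim\delta^{3/2}$. The exchange term contributes $O(\delta)$ to the free energy density. In the action, the retained vertex $\vartheta\psi^2$ has size $\delta^{1/2}$. The leading omitted vertices $\vartheta^3$, $\vartheta^2\psi^2$, $\vartheta\psi^4$ and $\psi^6$ have sizes $\delta^{3/2}$, $\delta^2$, $\delta^{5/2}$ and $\delta^3$. Vertices odd in $\vartheta$ enter in pairs, so the omitted ones contribute $O(\delta^2)$. The higher graphs of (\ref{quartic}) are bounded below by the Lemma, and are $o(\delta)$. Dislocations cost an action of order $1/\tau$ per unit length.

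Equation (\ref{bragg}) tends to $m^2$ as $Q\to0$ at every $T<T_0$, which gives (\ref{main1}). The expansion requires only that $\tau$ be small. Near $T_0$ we have $\rho\sim(T_0-T)^\nu$ and $m^2\sim(T_0-T)^{\nu(1+\eta)}$, with the exponents of the unfrustrated magnet. Hence
\begin{equation}
T_0-T_c(Q)\le{\rm const}\cdot Q^{1/[\nu(4-\eta)]}.
\end{equation}

\medskip\noindent{\bf The Limit of Fixed $nQ^{1/4}$:}
At large $n$, $\rho=m^2=1-T/T_0$ and $k_0=Q^{1/4}$. Put $t=n\tau$, so that $nt=gT/\rho$ stays fixed while $t\to0$. The anisotropy is the only four-derivative term of order $n$ that depends on direction, because at that order the spins interact only through a scalar Lagrange multiplier.

Let $G$ now be the propagator of one component of $\sqrt n\,{\bf u}$, with $\int_kG=1$. Let $\Pi(q)=\int_kG(k)G(q-k)$. The multiplier has propagator $2/(n\Pi)$. The two-particle irreducible free energy density, in units of $Tk_0^3$, is \cite{2pi}
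\begin{equation}
F=\frac n2\int_k\Big[\frac{E+\epsilon a}{t}G-\ln G\Big]+\frac12\int_q\ln\Pi+\ldots\label{2pi}
\end{equation}
The dots denote higher skeleton graphs, which the Lemma shows to vanish in our limit.

Varying (\ref{2pi}) gives $G=t/(E+r)$, with
\[
r={\rm const}+\epsilon a+\frac{2t}n\int_q\frac{G(k-q)}{\Pi(q)} .
\]
All three terms are $O(t^2)$. The shell therefore has width $O(t)$, and across it $r$ depends only on $\hat k$. Its angular weight is
\begin{equation}
f(\hat k)=t/(4\pi\sqrt{r}).
\end{equation}
We also allow a spiral or multi-spiral condensate. This is an atomic measure $\mu_c$ of mass $1-\overline f$. It adds $2\int d\mu_c(\hat k)\,G(q-\hat k)$ to $\Pi$, as in (\ref{quartic}). The total measure is $\mu=f\,d\Omega/4\pi+\mu_c$.

Now use
\[
\int dp\,\Big[\ln\Big(1+\frac r{4p^2}\Big)-\frac r{4p^2+r}\Big]=\frac\pi2\sqrt r .
\]
Up to a constant, the first term of (\ref{2pi}) becomes
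\begin{equation}
\frac{nt}{32\pi^2}\,\overline{1/f}+\frac{n\epsilon}{2t}\int a\,d\mu .
\end{equation}

The second term has two regions. For $q<2$, both momenta in $\Pi$ can lie on the shell. The difference of two uniformly distributed unit vectors has density $1/(8\pi q)$, so
\begin{equation}
\Pi\to\pi^2P_f(q)/q .
\end{equation}
Here $P_f(q)$ is the mean of $f(\hat k)f(\hat k')$ over the circle $\hat k-\hat k'=q$. In this region the condensate adds only $O(t)$ to $\Pi$, except on layers of vanishing volume. For $q>2$, one momentum must leave the shell, and $\Pi/t\to2h_\mu$. The singularities of $\ln\Pi$ are integrable in both regions.

Dropping constants, we arrive at $F=(4/3\pi^2)\Phi$, where
\begin{align}
\Phi={}&x\,\overline{1/f}+y\int a\,d\mu\nonumber\\
&+\frac3{64\pi}\int_{q<2}d^3q\,\ln P_f+\Psi[\mu],\label{Phi}\\
\Psi[\mu]={}&\frac3{64\pi}\int_{q>2}d^3q\,\ln\frac{h_\mu}{h_0},\nonumber\\
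x={}&\frac{3gT}{128\rho},\qquad y=\frac{3\pi^2g\rho}{8T}.\nonumber
\end{align}
The angular integral in $\Psi$ is done first. On each sphere $h_\mu/h_0$ has mean $1$, so $\Psi\le0$. At large $q$ this ratio is $1+O(q^{-2})$, so $\Psi$ converges and the cutoff drops out. Also, $\Psi$ is concave in $\mu$.

The value of $\Phi$ for a condensate is the limit of its values for bounded $f$ with a narrowing peak. The estimate of the higher graphs for bounded $f$ therefore covers all values of $\Phi$.

The first two terms of (\ref{Phi}) are proportional to $g$ and constitute the spherical model. The last two are the entropy of the local constraints, and do not depend on $g$.

\medskip\noindent{\bf The Ordering Temperature:}
We first show that {\it for $x<3/4$, any state with $\overline f>4x/3$ has a higher $\Phi$ than some single spiral with condensate fraction $1-4x/3$.}

Choose a level $f_*$ such that $f_0=\min(f,f_*)$ has mean $4x/3$, and let $\phi=\ln(f/f_0)\ge0$. Replace $f$ by $f_0$. Move the removed weight, together with any existing condensate, to a single pair $\pm e$.

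If $e$ is drawn at random according to the moved weight, the new measure equals $\mu$ on average. By concavity, some choice of $e$ does not raise $\Psi+y\int a\,d\mu$. The first term of $\Phi$ rises by
\begin{equation}
\frac x{f_*}\,\overline{1-e^{-\phi}}\;<\;\frac x{f_*}\,\overline\phi .\label{cost}
\end{equation}

For the third term, apply Jensen's inequality on each circle and use $P_{f_0}\le f_*^2$:
\[
\ln\frac{P_f}{P_{f_0}}\ge\frac1{f_*^2}\big\langle f_0f_0'\,(\phi+\phi')\big\rangle_{\rm circle},
\]
where primes mean evaluation at $\hat k'$. Integrate over $q$ using the density $1/(8\pi q)$, and note that $f_0\phi=f_*\phi$. The third term then falls by at least
\begin{equation}
\frac3{4f_*}\int\frac{d\Omega\,d\Omega'}{(4\pi)^2}\,|\hat k-\hat k'|\,\phi\,f_0'
\;\ge\;\frac3{4f_*}\,\overline\phi\;\overline{f_0}=\frac x{f_*}\,\overline\phi .
\end{equation}
The inequality holds because $f_0$ is even and $|\hat k-\hat k'|+|\hat k+\hat k'|\ge2$. This gain exceeds the cost (\ref{cost}), which proves the claim.

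Since $\rho/T=1/T-1/T_0$, the condition $x<3/4$ reads $1/T-1/T_0>g/32$. This is the upper bound in (\ref{main2}).

In the other direction, let $B=-\Psi$ for a single spiral. {\it There is no condensate if $x>1+B+y\max a$.}

Suppose that $s=\overline f<1$, and compare with the uncondensed state $f/s$. The first term of $\Phi$ falls by $(1-s)x\,\overline{1/f}\ge(1-s)x/s$. The second rises by at most $(1-s)y\max a$. The third rises by $-\ln s\le(1-s)/s$. Concavity and $\Psi\le0$ give $\Psi[\mu]\ge\Psi[f/s]-(1-s)B$. The net change is therefore at most
\[
(1-s)\big[(1-x)/s+B+y\max a\big]<0 .
\]

It remains to bound $B$. With $\zeta=2/q$, $c=\hat q\cdot e$ and $\beta=(q^2-1)/(q^2+1)$,
\[
h_e=\frac{q^2+1}{q^4}\,\frac{1-\beta\zeta^2c^2}{(1-\zeta^2c^2)^2}.
\]
Then $B=\frac32\int_0^1\zeta^{-4}D\,d\zeta$, where $D=\ln\overline{h_e}-\overline{\ln h_e}$.

Both $h_e$ and $(1-\beta\zeta^2c^2)^{-1}$ increase with $c^2$. By the inequalities of Chebyshev and Jensen, replacing $h_e$ by $\tilde h=(1-\zeta^2c^2)^{-2}$ can only increase $D$. Expanding in $\zeta$,
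\begin{align*}
(1-\zeta^2)\,\overline{\tilde h}&=1-\sum_{i\ge1}\frac{\zeta^{2i}}{4i^2-1}\le e^{-\zeta^2/3},\\
\overline{\ln\tilde h}&=\sum_{i\ge1}\frac{2\zeta^{2i}}{i(2i+1)} .
\end{align*}
The $\zeta^2$ terms cancel in $D$, and we obtain
\[
B\le\frac32\sum_{i\ge2}\frac{2i-1}{i(2i+1)(2i-3)}\le\frac9{10}\sum_{i\ge2}\frac1{i(i-1)}=\frac9{10}.
\]
If $\rho/T\le g/82$, then $x>1.92$ and $y=O(g^2)$. This gives the lower bound in (\ref{main2}).

When $a=0$, $\Phi$ depends on $x$ alone. Then $1/T_c-1/T_0$ is exactly a universal multiple of $g$. We have not determined this constant beyond (\ref{main2}), nor the order of the transition.

\medskip\noindent{\bf Corrections To All Orders:}
Propagators on the shell are of order $1/t\sim n$, so counting powers of $n$ is not enough. Consider a vacuum graph with $2N$ cubic vertices, $N$ dashed (multiplier) lines and $\ell$ closed solid loops. It is a skeleton if no cut of two or fewer lines disconnects it. The skeleton with $N=1$ is included in (\ref{2pi}).

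Let $I$ be the momentum integral of the graph per unit volume, and let $\gamma(k)=1/(t+|p|)$. The symbol $\lesssim$ hides powers of $\ln t$, and constants that depend on the graph, on $\Lambda$ and on the bounds for $f$.

{\it Lemma. Consider a skeleton with $N\ge2$.

(a) If solid lines carry $\gamma$ and dashed lines carry $1$, then $I\lesssim t^{1-N+1/6}$.

(b) If they carry $G$ and $1/\Pi$, with $f$ bounded above and away from zero, then $I\lesssim t^{\ell-N+1/6}$.}

Part (a) is an overlapping-loop estimate of the kind used for Fermi surfaces \cite{fst}. The use of two different vertex norms in (b) is borrowed from matrix concentration \cite{bbvh}.

{\it Step 1: lines.} Radial integration gives $\int\gamma\lesssim1$ and $\int\gamma^2\lesssim1/t$. Bipolar coordinates give $(\gamma*\gamma)(q)\lesssim1/(t+q)$.

Let $v=\max(q-2,0)$. Then $\Pi(q)\gtrsim t/(t+v)$. For $q\le2$, this holds because the two shells intersect in a volume at least of order $t^2$. For $q>2$, restrict $k$ to the part of the shell within an angle $\sqrt{t+v}$ of $\hat q$. That part has weight of order $t+v$, and on it $G(q-k)\gtrsim t/(t+v)^2$.

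At a vertex $v\le|p|+|p'|$, so
\[
\Pi^{-1}\lesssim(1+|p|/t)(1+|p'|/t).
\]
Assign the square root of this bound to each end of a dashed line. Since $G\,(1+|p|/t)\lesssim\gamma$, every integrand of type (b) is dominated by the corresponding one of type (a).

{\it Step 2: vertices.} Work in a box of volume $V$, and attach the square root of each propagator to its two ends. A vertex is then a linear map from any one of its legs to the other two. By momentum conservation, its squared norm is $\lesssim\sup\gamma*\gamma$ or $\sup\gamma\cdot\int\gamma$. In either case the norm is $\lesssim t^{-1/2}$.

In case (b), the map between the dashed leg and the two solid legs has norm exactly $1$, because $\Pi=G*G$. In both cases, the Hilbert--Schmidt norm of a vertex is $\lesssim V^{1/2}$.

{\it Step 3: ordering.} A skeleton with $N\ge2$ is a 3-connected graph. Every such graph has a chordless cycle $K$ whose removal leaves it connected \cite{tutte}. Shrinking $K$ to a point leaves a 2-connected graph. Its vertices can be ordered, starting from $K$, so that every later vertex has an earlier neighbor and all but the last have a later neighbor \cite{lec}.

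Contract the graph in this order. Then $VI$ is at most the product of the Hilbert--Schmidt norms of $K$ and of the last vertex, times the operator norms of the remaining vertices.

{\it Step 4: the cycle.} Let $K$ have $b$ solid and $j$ dashed edges. Its squared norm is the graph formed by joining two copies of $K$ along their outer legs. Corresponding solid edges in the two copies differ by a common momentum $P$. By Step 1,
\[
\frac{\|K\|^2}V\lesssim\int_P\int\prod_{i=1}^bd^3k_i\,A_P(k_i)\,W_i(k_i-k_{i+1}),
\]
where $A_P(k)=\gamma(k)\gamma(k+P)$ and $k_{b+1}=k_1$. The kernel $W_i$ is $\gamma*\gamma$ across a dashed edge, and $1$ otherwise. Note that $\int A_P\lesssim1/(t+P)$.

If $j=0$, then $b\ge3$, and the integral is $\lesssim t^{3-b}$.

If $j\ge1$, then $b\ge2$. Every $W_i$ is $\lesssim1/(t+q)$, and
\[
\sup_{k'}\int_kA_P(k)\,W_i(k-k')\lesssim\min\{t^{-1},(tP)^{-2/3}\}.
\]
The first bound follows from $2A_P\le\gamma^2(k)+\gamma^2(k+P)$ and Newton's theorem. The second is H\"older's inequality, with $\|W_i\|_3\lesssim1$ and $\|A_P\|_{3/2}\le\|A_P\|_1^{2/3}t^{-2/3}$.

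Open the cycle by bounding one $W_i$ by $1/t$. Integrate along it, using the first bound $b-2$ times and the second bound once. The remaining integral $\int d^3P\,P^{-5/3}$ converges, so $\|K\|^2/V\lesssim t^{1/3-b}$.

{\it Step 5: counting.} There are $2N-b-j$ vertices outside $K$. In case (a), each but the last costs $t^{-1/2}$. This gives $t^{-N+(j+1)/2+1/6}$ for $j\ge1$ and $t^{2-N}$ for $j=0$, which proves (a).

In case (b), a vertex costs nothing if its two solid neighbors are both earlier or both later. The last vertex is of this kind. Each loop disjoint from $K$ contains two such vertices, its earliest and its latest.

For $j\ge1$, at most $j$ loops meet $K$. Outside $K$ they form $j$ arcs, and the latest vertex of each arc is free. Thus at least $2\ell-j$ vertices are free, and at most $2(N-\ell)-b$ cost $t^{-1/2}$. This gives $t^{\ell-N+1/6}$. For $j=0$, at least $2(\ell-1)$ vertices are free, which gives $t^{\ell-N+1/2}$. The Lemma follows.

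In (\ref{2pi}) a skeleton carries the factor $n^{\ell-N}$. By (b) it contributes $\lesssim(nt)^{\ell-N}t^{1/6}$, which vanishes at fixed $g$. Hence no order of the skeleton expansion corrects (\ref{Phi}).

At fixed $n$ the dashed line is $U/\tau$. Bubble insertions only screen it, by a relative amount $\lesssim\delta$. By (\ref{adler}), each solid line on the shell acquires a factor $\sin^2\alpha$ from its two ends. This cancels its Goldstone singularity: $G\sin^2\alpha\lesssim\delta^2/(\delta+|p|)$. Part (a), with $\delta$ in place of $t$, then bounds every higher skeleton by
\[
\tau^{-N}\delta^{4N}\delta^{1-N+1/6}=\delta^{7/6}\ll\delta .
\]
The off-shell tails of $G$ carry only $O(\tau)$ weight. They belong with the omitted vertices, and $O(n)$ symmetry ensures that together they preserve the Goldstone zeros.

\medskip\noindent{\bf Lattice Effects:}
In harmonic theory the shell is gapped only by the anisotropy, $r=\epsilon a$. Then $\langle\psi^2\rangle\sim\tau/\sqrt\epsilon$ stays finite as $Q\to0$, and a Lindemann criterion predicts a jump in $T_c$. But $\epsilon\sim Q^{1/2}$ is negligible beside the anharmonic gap $\tau^{2/3}\sim Q^{1/6}$. This is where the spin-wave argument of Ref.~\cite{nrkc} fails. Its $1/n$ argument holds $Q$ and $T$ fixed, and so describes $g=\infty$.

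The anisotropy does pin the spiral axis. The phase $\vartheta$ has the kernel $4q_z^2+q_\perp^4+{\rm const}\cdot\epsilon q_\perp^2$, so
\[
\langle\vartheta^2\rangle\simeq\frac\tau{16\pi}\ln\frac1\epsilon\;\ll\;\tau^{2/3},
\]
as used in (\ref{bragg}). With exact rotational symmetry, the Bragg peak becomes the power-law singularity of a smectic, with $\eta=O(\tau)$. The susceptibility still diverges below $T_c$.

For $g\to\infty$, the first two terms of (\ref{Phi}) dominate. Their minimum first has a condensate when $f=\sqrt{x/(ya)}$ has mean $1$. This occurs at
\[
1/T-1/T_0=\overline{a^{-1/2}}/4\pi ,
\]
which is the spherical drop. For nearest-neighbor exchange, $\overline a=1/30$, so the right side is at least $\sqrt{30}/4\pi$. By (\ref{main2}), the full drop cannot be reached until $g\ge8\sqrt{30}/\pi\approx14$. The change of behavior anticipated at $Q\sim1/n$ thus takes place at $Q\sim n^{-4}$.

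\medskip\noindent{\bf Multi-spiral States:}
For $n=3$, every ground state ${\bf u}=\sum_k{\bf a}_ke^{ik\cdot X}$ with finitely many harmonics on the unit sphere is a single spiral. No nondegeneracy condition is needed.

Indeed, $2k$ arises in ${\bf u}^2$ in only one way, so ${\bf a}_k\cdot{\bf a}_k=0$. Suppose the convex hull of the wave vectors is not a segment. For each of its edges $[k,k']$, the sum $k+k'$ is nonzero and also arises in only one way, so ${\bf a}_k\cdot{\bf a}_{k'}=0$. Orthogonal null vectors in $\mathbb C^3$ are parallel, and the edge graph is connected. Hence ${\bf a}_k$ is parallel to ${\bf a}_{-k}={\bf a}_k^*$, which is impossible for a nonzero null vector.

For $n\ge4$ there are multi-spirals ${\bf u}_0$ with spectral measure $\mu$. Their harmonic partition function is the unconstrained Gaussian one, times the density of ${\bf u}_0\cdot\delta{\bf u}$ at zero. This variable has covariance $\tau h_\mu(q)$, so the free energy contains $\frac12\int_q\ln h_\mu$. That term is strictly concave in $\mu$, and it is of order one, while the anharmonic and lattice terms vanish with $Q$. It therefore selects a single spiral, as does (\ref{Phi}).

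\begin{thebibliography}{99}
\bibitem{seul} M. Seul and D. Andelman, Science {\bf 267}, 476 (1995).
\bibitem{chayes} L. Chayes, V. J. Emery, S. A. Kivelson, Z. Nussinov and G. Tarjus, Physica A {\bf 225}, 129 (1996).
\bibitem{nrkc} Z. Nussinov, J. Rudnick, S. A. Kivelson and L. N. Chayes, Phys. Rev. Lett. {\bf 83}, 472 (1999); cond-mat/9808349.
\bibitem{review} Z. Nussinov, cond-mat/0209292; G. Tarjus, S. A. Kivelson, Z. Nussinov and P. Viot, cond-mat/0509127.
\bibitem{viot} P. Viot and G. Tarjus, cond-mat/9809250; M. Grousson, G. Tarjus and P. Viot, cond-mat/0104364. A $Q^{1/4}$ shift for scalar spins is already noted in the former.
\bibitem{braz} S. A. Brazovskii, Sov. Phys. JETP {\bf 41}, 85 (1975).
\bibitem{bergman} D. Bergman, J. Alicea, E. Gull, S. Trebst and L. Balents, Nature Phys. {\bf 3}, 487 (2007).
\bibitem{hsieh} T.-C. Hsieh and L. Radzihovsky, arXiv:2310.13046.
\bibitem{scsa} A. J. Bray, Phys. Rev. Lett. {\bf 32}, 1413 (1974); J. Schmalian and P. G. Wolynes, {\it ibid.} {\bf 85}, 836 (2000); M. Schecter, O. F. Sylju\aa sen and J. Paaske, arXiv:1705.08917.
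\bibitem{hl} P. Hasenfratz and H. Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990).
\bibitem{2pi} J. M. Cornwall, R. Jackiw and E. Tomboulis, Phys. Rev. D {\bf 10}, 2428 (1974); G. Aarts {\it et al.}, {\it ibid.} {\bf 66}, 045008 (2002).
\bibitem{fst} J. Feldman, M. Salmhofer and E. Trubowitz, J. Stat. Phys. {\bf 84}, 1209 (1996).
\bibitem{bbvh} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math. {\bf 234}, 419 (2023).
\bibitem{tutte} W. T. Tutte, Proc. London Math. Soc. {\bf 13}, 743 (1963).
\bibitem{lec} A. Lempel, S. Even and I. Cederbaum, in {\it Theory of Graphs}, edited by P. Rosenstiehl (Gordon and Breach, 1967), p.~215.
\end{thebibliography}
\end{document}
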